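\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmn}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Hc}{H_{\mathrm{c}}}
\newcommand{\ul}{\underline}
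\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{A Pl\"ucker section and the Harris--Viehmann conjecture\\
in the Hodge--Newton reducible case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gaisin and Imai that the cohomology
of a Hodge--Newton reducible moduli space of modifications of $G$-bundles on
the Fargues--Fontaine curve is parabolically induced. The universal
modification sends one section of one line bundle to a global section of a
trivial vector bundle. This section defines the map to the $p$-adic flag
variety, and its non-vanishing determines the fibers.
\end{abstract}

\section*{Introduction}

The Harris--Viehmann conjecture \cite[\S 8]{RV} predicts that the cohomology of
a non-basic local Shimura variety is parabolically induced. In \cite{GI},
Gaisin and Imai proved a version of it under a Hodge--Newton reducibility
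condition, for all quasi-split groups and all cocharacters. The aim of this
paper is to simplify the proof of their theorem.

Let $G$ be a quasi-split reductive group over a $p$-adic field $E$. For
$b,b' \in G(\breve{E})$ with $b'$ basic and a dominant cocharacter $\mu$, let
$\cM_{b,b'}^{\mu}$ be the moduli space of modifications
$\sE_b \dashrightarrow \sE_{b'}$ of type $\mu$. It carries an action of
$J_b(E) \times J_{b'}(E)$. Suppose that $([b],[b'],\mu)$ is Hodge--Newton
reducible for a Levi subgroup $L$ containing the centralizer of the Newton
point $\nu_b$, with reductions $b_0, b_0' \in L(\breve{E})$. These data
determine a parabolic subgroup $P=LU$ of $G$, a parabolic subgroup $P_{b'}$ of
$J_{b'}$, an integer $d=\langle 2\rho_U,\nu_b\rangle$ and a character $\kappa$
of $J_b(E)$.

\begin{thmn}[{\cite[Theorem 4.26]{GI}}]
For every $i$, there is an isomorphism
\[
 \Hc^{i+2d}(\cM_{b,b'}^{\mu},\Qlb) \simeq
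 \Ind_{P_{b'}(E)}^{J_{b'}(E)} \Hc^{i}(\cM_{b_0,b_0'}^{\mu},\Qlb) \otimes \kappa
\]
of smooth representations of $J_b(E) \times J_{b'}(E)$.
\end{thmn}

The precise statement is Theorem \ref{thm:main}. The idea of the proof is as
follows. Let $V$ be the representation of $G$ generated by the line
$V_0=\det \Lie(U)$ in $\bigwedge^{\dim U}\Lie(G)$. The bundle $\sE_{b'}(V)$ is
trivial, because $b'$ is basic. The line bundle $\sE_b(V_0)$ has a section $s$
with a zero of order $d$ at the point of modification and no other zero.
Hodge--Newton reducibility says that a modification $f$ of type $\mu$ has a pole
of order at most $d$ on $V$. Hence $f(s)$ is a global section of a trivial
bundle, that is, a constant vector. The line through this vector gives an
equivariant map
\[
 \cM_{b,b'}^{\mu} \lra \ul{J_{b'}(E)/P_{b'}(E)},
\]
so $\cM_{b,b'}^{\mu}$ is induced from a fiber. Moreover, a non-zero constant
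vector does not vanish at the point of modification. By the Bruhat
decomposition, this shows that the fiber is the product of
$\cM_{b_0,b_0'}^{\mu}$ and a positive Banach--Colmez space.

For Rapoport--Zink spaces, results of this kind are due to Mantovan \cite{Man},
Shen \cite{She}, Hong \cite{Hon} and Nair--Zhou \cite{NZ}. Hansen \cite{Han}
treated modifications of $\GL_n$-bundles. The decomposition of the moduli space
that we prove is the one found in \cite{Han} and \cite{GI}. The proof in
\cite{GI} extends Hansen's theorem on canonical filtrations in families,
applies it to every irreducible representation, and passes to $P$-bundles
through filtered fiber functors. It then identifies the resulting $P$-bundle,
and uses separate arguments with matrices and with roots to describe the fiber.
Hamann--Imai \cite{HI} computed $\kappa$ and deduced from \cite{GI} a formula
with the Weil group action. Recently, Wu \cite{Wu} gave a proof without filtered
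fiber functors. It keeps the overall strategy: a parabolic reduction is
transported along the modification, and the $P$-bundle so obtained is identified
by a study of Newton strata for parabolic subgroups. Wu also treats bounded
modifications and the case where neither bundle is semi-stable, which we do not
consider.

In the proof given here, no reduction has to be extended across the divisor and
no bundle has to be identified. The decomposition is obtained directly over an
arbitrary base, without Harder--Narasimhan theory and without passing to a
cover. Its only global inputs are that line bundles of degree zero are trivial
and that $H^0(\cO)=\ul{E}$.

The tools have classical precedents. Passing to a line in an exterior power goes
back to Katz's proof of the Hodge--Newton decomposition \cite[\S 1.6]{Kat}, and
the Pl\"ucker description of parabolic reductions is standard (cf.\ \cite{BG}).
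Lemma \ref{lem:DVR} is a variant of a lemma of Kottwitz \cite{Kot}. For the
Hodge--Newton decomposition of a modification over a geometric point, see
\cite{CFS} and \cite[Proposition 7.8]{Vie}. The passage from the decomposition
to cohomology follows the same plan as in \cite{Han} and \cite{GI}. No result of
\cite{Han}, \cite{GI} or \cite{Wu} is used.

Section \ref{sec:mod} introduces the moduli spaces and the hypotheses. In
Section \ref{sec:Plu}, we construct the Pl\"ucker section and decompose the
moduli space. In Section \ref{sec:coh}, we compute the cohomology.

\section{Moduli of modifications}\label{sec:mod}

Let $E$ be a finite extension of $\bQ_p$, let $C$ be the completion of an
algebraic closure $\overline{E}$, and let $\breve{E} \subset C$ be the completed
maximal unramified extension, with Frobenius $\sigma$. Let $G$ be a quasi-split
connected reductive group over $E$ with a Borel pair $T \subset B$. Roots and
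weights are taken over $\overline{E}$. For $b \in G(\breve{E})$, we write
$\nu_b$ for the slope homomorphism and $J_b$ for the $\sigma$-centralizer.

All v-sheaves live over $\Spa C^{\flat}$. Let $S=\Spa(R,R^+)$ be an affinoid
perfectoid space over $C^{\flat}$, with untilt $R^{\sharp}$ over $C$. Let $X_R$
be the schematic Fargues--Fontaine curve, $D=\Spec R^{\sharp}$ the divisor of
the untilt, and $X_R^{\circ}=X_R \setminus D$. The completed ring of $X_R$ along
$D$ is $\BdR^+(R^{\sharp})$, and a uniformizer $\xi$ of $\BdR^+(C)$ is an
equation for $D$ in it. We use two basic facts (\cite{FF},
\cite[Proposition II.2.5]{FS}): a line bundle of degree zero on $X_{C^{\flat}}$
is trivial, and
\begin{equation}\label{eq:H0}
 H^0(X_R,\cO)=C^0(|S|,E).
\end{equation}

\begin{lem}\label{lem:pole}
Let $t$ be a section over $X_R^{\circ}$ of a vector bundle on $X_R$. If $t$ has
no pole along $D$ after pullback to any geometric point of $S$, then $t$ extends
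uniquely to $X_R$.
\end{lem}
\begin{proof}
Suppose that $t$ has a pole of order at most $n$, where $n>0$. Its coefficient
of $\xi^{-n}$ lies in a finite projective $R^{\sharp}$-module and vanishes at
all geometric points. It is zero because $R^{\sharp}$ is uniform. We conclude by
induction on $n$.
\end{proof}

An element $b \in G(\breve{E})$ defines a $G$-bundle $\sE_b$ on $X_R$. For a
representation $V$, the vector bundle $\sE_b(V)$ is attached to the isocrystal
$(V_{\breve{E}},b\sigma)$, and its slopes are the negatives of the weights of
$\nu_b$ on $V$. By construction, $\sE_b$ is trivialized over
$\BdR^+(R^{\sharp})$. Thus an isomorphism
\[
 f \colon \sE_b|_{X_R^{\circ}} \stackrel{\sim}{\lra} \sE_{b'}|_{X_R^{\circ}}
\]
has an expansion $g_f \in G(\BdR(R^{\sharp}))$. Let $\mu \in X_*(T)$ be
dominant. We say that $f$ has type $\mu$ if
$g_f \in G(\BdR^+)\mu(\xi)G(\BdR^+)$ at every geometric point of $S$. Let
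$\cM_{b,b'}^{\mu}$ be the v-sheaf of all $f$ of type $\mu$. By composition,
$J_{b'}(E)$ acts on it on the left and $J_b(E)$ on the right.

Let $L$ be a standard Levi subgroup, and let $P=LU$ be the parabolic subgroup
with Levi factor $L$ which contains the Borel subgroup \emph{opposite} to $B$.
Let $\chi=2\rho_U$ be the sum of the positive roots that are not roots of $L$.
It is dominant, and it is an $E$-rational character of $L$. For the rest of the
paper, we fix $b,b' \in L(\breve{E})$ and a dominant $\mu$ such that
\begin{itemize}
\item[(H1)] $b'$ is basic in $G$;
\item[(H2)] all weights of $\nu_b$ on $\Lie(U)$ are negative;
\item[(H3)] $\langle \chi,\mu \rangle=\langle \chi,\nu_b \rangle$.
\end{itemize}
Let $d$ be the integer in (H3). We write $b_0,b_0'$ for $b,b'$ viewed in the
group $L$, and put
\[
 \cM=\cM_{b,b'}^{\mu}, \qquad \cM_0=\cM_{b_0,b_0'}^{\mu}, \qquad
 J'=J_{b'}, \qquad L'=J_{b_0'} .
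\]
By (H2), the centralizer of $\nu_b$ lies in $L$, so $J_b=J_{b_0}$.

\begin{rem}\label{rem:hyp}
The hypotheses of \cite[Theorem 4.26]{GI} imply (H1)--(H3). There $b'$ is basic,
$\nu_{b_0}$ is $G$-dominant and $L$ contains its centralizer, which gives (H1)
and (H2). Hodge--Newton reducibility includes the equality
$\kappa_L(b_0)-\kappa_L(b_0')=\mu^{\natural}$ of Kottwitz invariants. We pair it
with $\chi$ and use $\langle \chi,\kappa_L(c)\rangle=\langle \chi,\nu_c\rangle$
(\cite[Theorem 1.15]{RR}). Since $\nu_{b'}$ is central in $G$, we get (H3).

If $\mu$ is taken up to Galois conjugacy, then over $C$ both $\cM$ and $\cM_0$
are disjoint unions indexed by the Galois orbit. Each member of the orbit
satisfies (H3), so it is enough to treat one cocharacter.
\end{rem}

Let $\sU=\sE_{b_0} \times^L U$, where $L$ acts by conjugation. The exponential
map identifies the $X_R$-scheme $\sU$ with the vector bundle
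$\sE_{b_0}(\Lie(U))$. We define a group v-sheaf $N$ by
\[
 N(S)=H^0(X_R,\sU).
\]
It consists of the automorphisms of $\sE_{b_0}\times^L P$ which induce the
identity of $\sE_{b_0}$, and is denoted by $\widetilde{J}_b^U$ in \cite{GI}.

\section{The Pl\"ucker section}\label{sec:Plu}

Let $V \subset \bigwedge^{\dim U} \Lie(G)$ be the subrepresentation generated by
the line $V_0=\bigwedge^{\dim U}\Lie(U)$, and let $e$ be a basis of $V_0$. Then
$V$ is absolutely irreducible with lowest weight $-\chi$ and lowest weight space
$V_0$. The stabilizer of $V_0$ is $P$, and the center of $G$ acts trivially.
Since $\mu$ is dominant and $\langle \chi,\mu\rangle=d$,
\begin{equation}\label{eq:wt}
 \text{all weights of $\mu$ on $V$ are at least $-d$.}
\end{equation}

\begin{lem}\label{lem:DVR}
Let $A$ be a complete discrete valuation ring containing $\overline{E}$, with
uniformizer $\xi$, fraction field $F$ and algebraically closed residue field.
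Let $g \in G(A)\mu(\xi)G(A)$.
\begin{enumerate}
\item We have $\xi^d ge \in V_A$.
\item If $g \in P(F)$ and $\xi^d ge \notin \xi V_A$, then
$g \in L(A)\mu(\xi)L(A)\cdot U(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:wt}, the operator $\xi^d\mu(\xi)$ preserves $V_A$, and modulo $\xi$
it is the projection onto the $\mu$-weight space of weight $-d$. This gives (1).

For (2), write $g=k_1\mu(\xi)k_2$ with $k_i \in G(A)$, and let $\bar{k}_2$ be
the reduction of $k_2$. By assumption, $\bar{k}_2e$ has a non-zero component of
$\mu$-weight $-d$. Let $Q \supset B$ be the parabolic subgroup whose roots are
those with $\langle\alpha,\mu\rangle \geq 0$, and let $M$ be the centralizer of
$\mu$. By the Bruhat decomposition, $\bar{k}_2 \in QwP$ for some $w$ in the Weyl
group, and we may choose $w$ so that $w\chi$ is $M$-dominant. Since $Q$ does not
lower $\mu$-weights, those of $\bar{k}_2e$ are at least
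$-\langle w\chi,\mu\rangle$. Hence $\langle w\chi,\mu\rangle \geq d$.

Suppose that $\langle w\chi,\alpha^{\vee}\rangle<0$ for a simple root $\alpha$.
Then $\alpha$ is not a root of $M$, so $\langle\alpha,\mu\rangle>0$ and
$\langle s_{\alpha}w\chi,\mu\rangle>d$. This contradicts \eqref{eq:wt}, as
$-s_{\alpha}w\chi$ is a weight of $V$. Therefore $w\chi$ is dominant, so it
equals $\chi$. Thus $w$ stabilizes $V_0$, and $\bar{k}_2 \in QP$.

The multiplication $Q \times P \to G$ is smooth, because
$\Lie(Q)+\Lie(P)=\Lie(G)$. By Hensel's lemma, $k_2=xy$ with $x \in Q(A)$ and
$y \in P(A)$. Then $g=k\mu(\xi)y$, where
\[
 k=k_1\,\mu(\xi)x\mu(\xi)^{-1} \in G(A) \cap P(F)=P(A).
\]
The roots of $U$ are negative, so $\mu(\xi)^{-1}U(A)\mu(\xi) \subset U(A)$. Hence
$g \in L(A)\mu(\xi)P(A)$, which is the claim.
\end{proof}

By (H1), the isocrystal $(V_{\breve{E}},b'\sigma)$ is isoclinic of slope zero.
Let $V_0' \subset V'$ be the spaces of $b'\sigma$-invariants in
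$V_{0,\breve{E}} \subset V_{\breve{E}}$. Then $(J',V',V_0')$ is an $E$-form of
$(G,V,V_0)_{\breve{E}}$, and
\[
 \sE_{b'}(V)=V' \otimes_E \cO, \qquad \sE_{b'}(V_0)=V_0' \otimes_E \cO .
\]
The stabilizer $P'=P_{b'}$ of $V_0'$ is a parabolic subgroup of $J'$ with Levi
quotient $L'$. Let $\cF \simeq J'/P'$ be the orbit of $V_0'$ in the projective
space of lines in $V'$. The map $J' \to \cF$ is surjective on $E$-points and has
Zariski local sections (\cite[Proposition 20.5]{Bor}). Hence
$\cF(E)=J'(E)/P'(E)$ is a profinite set, and $J'(E) \to \cF(E)$ has a continuous
section.

The line bundle $\sE_b(V_0)$ on $X_{C^{\flat}}$ has degree
$\langle\chi,\nu_b\rangle=d$. We fix a section $s$ of it with divisor $dD$, and
pull it back to every $X_R$. Its expansion at $D$ is $a\xi^d e$ for a unit $a$
of $\BdR^+(C)$.

\begin{prop}\label{prop:theta}
For $f \in \cM(S)$, the section $f(s)$ of $V'\otimes_E \cO$ over $X_R^{\circ}$
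is given by a continuous function $v_f \colon |S| \to V'\setminus\{0\}$. The
lines spanned by its values define a $J'(E)$-equivariant and $J_b(E)$-invariant
morphism
\[
 \theta \colon \cM \lra \ul{\cF(E)} .
\]
\end{prop}
\begin{proof}
The expansion of $f(s)$ at $D$ is $a\xi^d g_f e$. By Lemma \ref{lem:DVR} (1) and
Lemma \ref{lem:pole}, the section $f(s)$ extends to $X_R$. By \eqref{eq:H0}, it
is a continuous function $v_f \colon |S| \to V'$. At each geometric point of
$S$, we have
\begin{equation}\label{eq:vf}
 v_f=a\xi^d g_f e \quad \text{in } V'\otimes_E \BdR=V \otimes_E \BdR .
\end{equation}
So the value of $v_f$ is non-zero, and the line which it spans lies in
$\cF(\BdR)$. This line is $E$-rational, hence lies in $\cF(E)$. Equivariance for
$J'(E)$ is clear, and $J_b(E)$ multiplies $s$ by scalars.
\end{proof}

Let $\cP \subset \cM$ be the fiber of $\theta$ over $V_0'$. As $s$ generates
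$\sE_b(V_0)$ over $X_R^{\circ}$, a point $f$ lies in $\cP$ if and only if it
carries $\sE_b(V_0)$ to $\sE_{b'}(V_0)$ over $X_R^{\circ}$. This means that $f$
is an isomorphism between the $P$-bundles $\sE_{b_0}\times^L P$ and
$\sE_{b_0'}\times^L P$ over $X_R^{\circ}$. We write $f_L$ for its pushout along
$P \to L$. Conversely, we regard isomorphisms of $L$-bundles as isomorphisms of
$P$-bundles through $L \subset P$.

\begin{thm}\label{thm:geom}
Composition gives isomorphisms
\[
 \ul{J'(E)} \times^{\ul{P'(E)}} \cP \stackrel{\sim}{\lra} \cM,
 \qquad
 \cM_0 \times N \stackrel{\sim}{\lra} \cP .
\]
\end{thm}
\begin{proof}
The first follows from the equivariance of $\theta$ and the existence of a
continuous section of $J'(E) \to \cF(E)$.

For $f_0 \in \cM_0(S)$ and $u \in N(S)$, the composite $f_0u$ has type $\mu$ and
lies in $\cP(S)$. It determines $f_0=(f_0u)_L$, and hence $u$. Conversely, let
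$f \in \cP(S)$. Then $u=f_L^{-1}f$ is a section of $\sU$ over $X_R^{\circ}$. At
a geometric point of $S$, we have $g_f \in P(\BdR)$. Further, $\xi^dg_fe$ is
non-zero modulo $\xi$ by \eqref{eq:vf}, because $v_f$ is a non-zero vector of
$V'$. By Lemma \ref{lem:DVR} (2), $f_L$ has type $\mu$ and $u$ has no pole at
this point. Hence $f_L \in \cM_0(S)$, and $u \in N(S)$ by Lemma \ref{lem:pole}.
\end{proof}

Let $j \in P'(E)$, with image $j_L \in L'(E)$, and let $h \in J_b(E)$. Applying
the theorem to $jf_0$, we can write $jf_0=j_Lf_0\,n$ with
$n=n(j,f_0) \in N$. So the map $f \mapsto jfh$ on $\cP=\cM_0 \times N$ is
\begin{equation}\label{eq:act}
 (f_0,u) \longmapsto (j_Lf_0h,\ h^{-1}\,nu\,h).
\end{equation}

\section{Cohomology}\label{sec:coh}

Let $\ell \neq p$ be a prime and put $\Lambda_m=\bZ/\ell^m\bZ$. We first recall
the formalism in which the theorem is stated. We call a morphism \emph{smooth}
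if it is separated, representable in locally spatial diamonds and
$\ell$-cohomologically smooth.

For a morphism $q \colon Y \to Z$ of small v-stacks, the pullback of solid
sheaves has a left adjoint $q_{\natural}$, which satisfies base change and the
projection formula (\cite[Proposition VII.3.1]{FS}). We call $q$ \emph{acyclic}
if $q_{\natural}\bZ_{\ell} \to \bZ_{\ell}$ is an isomorphism. This condition is
v-local on $Z$, and is stable under base change and composition. For smooth $q$,
we put
\[
 \omega_q=\varprojlim_m Rq^!\Lambda_m, \qquad
 q_!=q_{\natural}(\omega_q^{-1}\otimes -).
\]
The functors $q_!$ are compatible with composition, and the reduction of
$q_!\bZ_{\ell}$ modulo $\ell^m$ is the usual $Rq_!\Lambda_m$
(\cite[Proposition VII.5.2]{FS}). If $Z=\Spa C^{\flat}$, we write $\Hc^i(Y)$ for
the $i$-th cohomology of $q_!\Qlb$.

As $b'$ is basic, $f \mapsto g_f^{-1}$ makes $\cM$ a $\ul{J'(E)}$-torsor over an
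open subspace of the Schubert cell $\Gr_{G,\mu^{-1}}$ in the
$\BdR^+$-Grassmannian (\cite[Theorem III.4.5]{FS}). This cell is smooth, and is
homogeneous under $L^+G$ with connected stabilizers
(\cite[Proposition VI.2.4]{FS}). So its dualizing complex is a shifted constant
sheaf, equivariantly for $L^+G$ and hence for $J_b(E)$. For a compact open
subgroup $K \subset J'(E)$, the quotient $\cM/K$ is separated and \'etale over
the cell. As in \cite[\S 2]{GI}, we put
\[
 \Hc^i(\cM,\Qlb)=\varinjlim_K \Hc^i(\cM/K),
\]
where the transition maps are pullbacks. Its $K$-invariants are $\Hc^i(\cM/K)$,
by descent along finite Galois covers. The action of $J_b(E)$ is smooth as well.
Indeed, the morphism from the quotient stack of $\cM/K$ by $J_b(E)$ to
$[\Spa C^{\flat}/\ul{J_b(E)}]$ is smooth with constant dualizing complex. So the
direct image of $\Qlb$ is lisse by \cite[Definition VII.6.1]{FS}, and lisse
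complexes on this stack are complexes of smooth representations by
\cite[Proposition VII.7.1]{FS}.

The same definition and remarks apply to $\cM_0$ with the group $L'(E)$. They
also apply to $\cP$ with the group $P'(E)$, since $\cP/P'(E)=\cM/J'(E)$ by
Theorem \ref{thm:geom}.

\begin{lem}\label{lem:N}
The group $N$ is smooth of dimension $d$ and acyclic over $\Spa C^{\flat}$.
\end{lem}
\begin{proof}
As a v-sheaf, $N$ is the Banach--Colmez space of $\sE_{b_0}(\Lie(U))$. This
bundle has degree $d$, and its slopes are positive by (H2). Hence $N$ is smooth
(\cite[Proposition II.3.5]{FS}), and it is a product of spaces
$\BC(\cO(\lambda))$ with $\lambda>0$. We apply the usual d\'evissage to each
factor (cf.\ the proof of \cite[Proposition VII.7.1]{FS}). Replacing $E$ by an
unramified extension, we may assume that $\lambda$ is an integer. Now
$\BC(\cO(1))$ is a perfectoid open disc. For $\lambda \geq 1$, restriction to
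$D$ makes $\BC(\cO(\lambda+1))$ a $\BC(\cO(\lambda))$-torsor over the affine
line. The disc and the line have dimension one and are acyclic
(\cite[Lemma 1.3]{Ima}).
\end{proof}

The dualizing complex of $N$ is constant by translation invariance. So Lemma
\ref{lem:N} gives
\[
 R\Gamma_{\mathrm{c}}(N,\Lambda_m)=(\bL/\ell^m)[-2d]
\]
for a free $\bZ_{\ell}$-module $\bL$ of rank one, with
$\bL\otimes\Qlb=\Hc^{2d}(N)$. Translations act trivially on $\bL$, since $N$ is
connected. Let $\kappa$ be the character by which $h \in J_b(E)$ acts on
$\Hc^{2d}(N)$ through $u \mapsto h^{-1}uh$. This is the definition of $\kappa$
in \cite{GI}.

\begin{prop}\label{prop:Kun}
There is a $J_b(E) \times P'(E)$-equivariant isomorphism
\[
 \Hc^{i+2d}(\cP,\Qlb) \simeq \Hc^i(\cM_0,\Qlb)\otimes\kappa,
\]
where $P'(E)$ acts on the right hand side through $L'(E)$.
\end{prop}
\begin{proof}
Let $q \colon \cP=\cM_0 \times N \to \cM_0$ be the projection. It is smooth and
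acyclic, and base change gives
\begin{equation}\label{eq:q}
 Rq_!\Lambda_m=(\bL/\ell^m)[-2d].
\end{equation}
By \eqref{eq:act}, this is equivariant when $P'(E)$ acts trivially on $\bL$ and
$J_b(E)$ acts by $\kappa$. It remains to descend \eqref{eq:q} to finite level
with $\ell$-adic coefficients.

Let $K \subset P'(E)$ be an open pro-$p$ subgroup. Let $K_L$ and $K_U$ be the
image and the kernel of $K \to L'(E)$, and consider
$q_K \colon \cP/K \to \cM_0/K_L$. Its base change to $\cM_0$ is the morphism
$\bar{q}$ in the factorization
\[
 q \colon \cP \stackrel{r}{\lra} \cP/K_U \stackrel{\bar{q}}{\lra} \cM_0 .
\]
Smoothness is preserved by quotients by free actions of pro-$p$ groups
(\cite[Proposition 24.2]{Sch}), so $\bar{q}$ is smooth. The morphism $q_K$ is
compactifiable of locally finite transcendence dimension, as its source and
target are smooth. For such morphisms smoothness is v-local on the target
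(\cite[Proposition 23.15]{Sch}). Hence $q_K$ is smooth of dimension $d$.

The Haar measure of volume one on $K_U$ is $\bZ_{\ell}$-valued, and gives a
section of $r_{\natural}\bZ_{\ell} \to \bZ_{\ell}$. Thus in
\[
 q_{\natural}\bZ_{\ell} \lra \bar{q}_{\natural}\bZ_{\ell} \lra \bZ_{\ell}
\]
the first map has a section, and the composite is an isomorphism. So $\bar{q}$,
and therefore $q_K$, is acyclic. The source and the target of $q_K$ have
constant dualizing complexes, so $\omega_{q_K} \simeq \bZ_{\ell}[2d]$. It follows
that $q_{K!}\bZ_{\ell}$ is a local system of rank one placed in degree $2d$. In
particular, it is the limit of its reductions $Rq_{K!}\Lambda_m$.

We identify this local system canonically. The map $r$ is proper, and the Haar
measure also splits $\Lambda_m \to Rr_*\Lambda_m$. Hence
\[
 r^* \colon R^{2d}\bar{q}_!\Lambda_m \lra R^{2d}q_!\Lambda_m=\bL/\ell^m
\]
is a split injection between local systems of rank one, so it is an isomorphism.
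It is $K_L$-equivariant, and descends to $\cM_0/K_L$. Taking the limit over $m$,
we obtain
\[
 q_{K!}\bZ_{\ell} \simeq \bL[-2d].
\]
Modulo each $\ell^m$, this isomorphism is pullback to $\cP$ followed by
\eqref{eq:q}. It is therefore compatible with shrinking $K$ and with the action
of $J_b(E) \times P'(E)$ on the tower. Pushing forward to $\Spa C^{\flat}$ gives
compatible isomorphisms
\[
 \Hc^{i+2d}(\cP/K) \simeq \Hc^i(\cM_0/K_L)\otimes\kappa .
\]
The groups $K_L$ form a neighborhood basis of $1$ in $L'(E)$, so the claim
follows by taking the colimit over $K$.
\end{proof}

\begin{thm}\label{thm:main}
Assume \textup{(H1)--(H3)}. This holds in particular if $([b],[b'],\mu)$ is
Hodge--Newton reducible for $L$ in the setting of \cite[\S 4]{GI}. Then, for
every $i \in \bZ$,
\[
 \Hc^{i+2d}(\cM_{b,b'}^{\mu},\Qlb) \simeq
 \Ind_{P_{b'}(E)}^{J_{b'}(E)} \Hc^{i}(\cM_{b_0,b_0'}^{\mu},\Qlb) \otimes \kappa
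\]
as smooth representations of $J_b(E) \times J_{b'}(E)$. Here $\Ind$ is
unnormalized smooth induction, and the unipotent radical of $P_{b'}(E)$ acts
trivially on the inducing representation.
\end{thm}
\begin{proof}
Let $K \subset J'(E)$ be a compact open subgroup. It has finitely many orbits on
$\cF(E)$, and they are open and closed. By Theorem \ref{thm:geom}, their
preimages under $\theta$ give a decomposition
\begin{equation}\label{eq:Mackey}
 \cM/K=\coprod_{j \in K\backslash J'(E)/P'(E)} \cP/(P'(E)\cap j^{-1}Kj).
\end{equation}
Restriction to the component $j=1$ defines, in the colimit over $K$, a
$J_b(E) \times P'(E)$-equivariant map $\Hc^*(\cM,\Qlb) \to \Hc^*(\cP,\Qlb)$.
Frobenius reciprocity turns it into a $J_b(E) \times J'(E)$-equivariant map
\[
 \Hc^*(\cM,\Qlb) \lra \Ind_{P'(E)}^{J'(E)} \Hc^*(\cP,\Qlb).
\]
On $K$-invariants, this is the isomorphism
\[
 \Hc^*(\cM/K) \stackrel{\sim}{\lra}
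 \bigoplus_j \Hc^*(\cP,\Qlb)^{P'(E)\cap j^{-1}Kj}
\]
given by \eqref{eq:Mackey}. Hence the map is an isomorphism, and the theorem
follows from Proposition \ref{prop:Kun}.
\end{proof}

\end{document}
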